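\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Vertex-transitive fractalizers]{Vertex-transitive fractalizers: Cayley graphs of prime order and beyond}
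\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $H$ is a \emph{fractalizer} if, for every $n$, the only $n$-vertex graphs with the largest possible number of induced copies of $H$ are its balanced iterated blow-ups. Random graphs and random abelian Cayley graphs have this property. Kiem and Wei recently gave two explicit families, both consisting of Cayley graphs of prime order.

We prove a general theorem for vertex-transitive graphs. Suppose that $H$ has $k$ vertices, that every two of them are distinguished by at least $s$ others, and that every intransitive subgroup of $\Aut(H)$ has index at least $\iota$. If $k$ is large and $s\iota\ge k(\log k)^8$, then $H$ is a fractalizer. No pseudorandomness or rigidity is assumed. In particular, every Cayley graph of large prime order $k$ is a fractalizer unless its connection set is a union of at most $(\log k)^8$ arithmetic progressions with a common difference. The condition is sharp up to the exponent of the logarithm, both for graphs of prime order and for graphs in which $s$ is linear in $k$.
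\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The number of induced copies of one graph in another is a basic extremal parameter, and it is hard to maximize because it is not monotone in the edges of the host. Its study goes back to Pippenger and Golumbic~\cite{PG}. Let $H$ be a graph on $k$ vertices. A \emph{copy} of $H$ in $G$ is a vertex set inducing a graph isomorphic to $H$. We write $\ind(H,n)$ for the largest number of copies in an $n$-vertex graph, and call the graphs attaining it \emph{extremal}. The \emph{inducibility} of $H$ is
\[
\ind(H):=\lim_{n\to\infty}\ind(H,n)\Big/\binom nk .
\]

A graph is a \emph{blow-up} of $H$ if its vertices can be split into nonempty parts $V_x$, $x\in V(H)$, so that for $x\ne y$ the pair $(V_x,V_y)$ is complete when $xy\in E(H)$ and empty otherwise. The edges inside the parts are arbitrary. A \emph{balanced iterated blow-up} is either a graph on fewer than $k$ vertices, or a blow-up whose part sizes differ by at most one and whose parts induce balanced iterated blow-ups. These graphs show that
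\begin{equation}\label{eq:PG}
\ind(H)\ge\frac{k!}{k^k-k}
\end{equation}
for every $H$ with $k\ge2$. Fox, Huang and Lee~\cite{FHL} call $H$ a \emph{fractalizer} if, for every $n$, all extremal graphs are balanced iterated blow-ups of $H$. Our subject is which symmetric graphs have this property.

\subsection{Small patterns and cycles}

Pippenger and Golumbic asked when \eqref{eq:PG} is an equality, and conjectured that it is one for cycles of length at least five. Flag algebra computations have established equality for $C_5$~\cite{BHLP}, for $C_6$ and for the net; see~\cite{Six} for the current picture on six vertices. For all longer cycles, Kr\'al', Norin and Volec~\cite{KNV} proved an upper bound within a factor of two.

The fractalizer property is more fragile than equality in \eqref{eq:PG}. Lidick\'y, Mattes and Pfender~\cite{LMP} showed that $C_5$ fails it only because of two hosts on eight vertices, the M\"obius ladder and its complement. They also report that complete and empty graphs are the only fractalizers on at most seven vertices.

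\subsection{From random patterns to explicit ones}

Large fractalizers are plentiful. Almost every graph is one, by~\cite{FHL}; see also Yuster~\cite{Yuster}. Fox, Sauermann and Wei~\cite{FSW} proved the same for random Cayley graphs of abelian groups. The problem of finding an explicit nontrivial example was discussed at a 2025 workshop of the American Institute of Mathematics, and was solved by Kiem and Wei~\cite{KW}. They proved that large Paley graphs of prime order are fractalizers, as is a second, specially designed family of Cayley graphs of prime order.

The criteria of~\cite{FSW,KW} require a rigidity statement as input: every isomorphism between almost spanning induced subgraphs must extend to an automorphism. This statement has to be proved separately for each family. In~\cite{KW} it comes from direction theorems in finite geometry for Paley graphs, and from prescribed codegrees for the second family. It is natural to ask whether such special structure is needed, or whether the fractalizer property is the rule among symmetric graphs.

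\subsection{Main results}

We answer this question in terms of two parameters. A vertex \emph{distinguishes} two other vertices if it is adjacent to exactly one of them. The \emph{separation} $s(H)$ is the minimum, over all pairs of vertices, of the number of vertices distinguishing the pair. The \emph{intransitivity index} $\iota(H)$ is the least index of a subgroup of $\Aut(H)$ that is not transitive on $V(H)$. Thus $\iota(H)=1$ unless $H$ is vertex-transitive, and vertex stabilizers show that $\iota(H)\le k$. Logarithms are natural.

\begin{theorem}\label{thm:main}
There exists $k_0$ such that every graph $H$ on $k\ge k_0$ vertices with
\begin{equation}\label{eq:hyp}
s(H)\,\iota(H)\ge k(\log k)^8
\end{equation}
is a fractalizer, and $\ind(H)=k!/(k^k-k)$.
\end{theorem}

The conclusion holds for hosts of every order. The pattern may be dense or may have polylogarithmic degree, and nothing is assumed about its spectrum or its partial isomorphisms. For Cayley graphs of prime order we have $\iota(H)=k$, and the theorem leaves only highly structured candidates for exceptions.

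\begin{corollary}\label{cor:prime}
Let $k\ge k_0$ be prime. Then $\Cay(\Z_k,D)$ is a fractalizer unless $D$ is a union of at most $(\log k)^8$ arithmetic progressions with a common difference. At most $\exp(2(\log k)^9)$ of the $2^{(k-1)/2}$ connection sets fail to give a fractalizer.
\end{corollary}

Both families in~\cite{KW} have separation linear in $k$, so both are covered by Theorem~\ref{thm:main}. The theorem also applies to nonabelian groups.

\begin{corollary}\label{cor:groups}
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.5em]
\item A Cayley graph $H$ of a group of order $k\ge k_0$ is a fractalizer whenever $s(H)$ is at least $(\log k)^8$ times the order of every proper subgroup.
\item For each $\eps>0$ and all sufficiently large $k$, every $k$-vertex graph with separation at least $\eps k$ on which a simple group of Lie type acts transitively is a fractalizer.
\end{enumerate}
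\end{corollary}

Our second theorem shows that both parameters matter, and that the exponent $8$ in \eqref{eq:hyp} cannot be replaced by any number below $1$ at either end of the range.

\begin{theorem}\label{thm:sharp}
There are vertex-transitive graphs $H$ on $k$ vertices that are not fractalizers, satisfy $\ind(H)\ge\sqrt k\,k!/k^k$, and have
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.5em]
\item $\iota(H)=k$ and $s(H)\ge\frac12\log k-5$, for every sufficiently large prime $k$;
\item $s(H)\ge k/3$ and $\iota(H)\ge\frac13\log k$, for infinitely many $k$.
\end{enumerate}
\end{theorem}

We do not determine the best exponent. Nor do we classify the graphs violating \eqref{eq:hyp}; these include the cycles, whose separation is two.

\subsection{Proof ideas and sources}

Suppose that a host has too many copies of $H$. We first merge vertices with nearly equal neighborhoods, using a random form of Zykov symmetrization~\cite{Zykov}. In the resulting weighted graph, a copy that differs from the set of heavy vertices in $r$ places has weight exponentially small in $r$. It is therefore enough to show that there are only $e^{o(r)}$ such copies, and at most one when $r$ is small. By the Sauer--Shelah lemma, both statements follow if these copies cannot shatter a large set.

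The signature method of~\cite{FHL,Yuster,FSW} describes a copy by the images of roughly $k/s(H)$ pattern vertices. This cost does not decrease with $r$, so it gives nothing for small $r$. The main new idea is to use the symmetry of the pattern to share one such description among many copies. Two nearby copies define a partial automorphism of $H$. We compose many independent partial automorphisms of this kind, inserting a random automorphism between consecutive factors. One signature describes the whole product, yet it retains a constant amount of information for each factor and each shattered vertex. This bounds the size of the shattered set. The count is in the spirit of the entropy increments of random walks on groups~\cite{KV}.

Information could be lost if a vertex discarded by one factor were imitated by a vertex introduced by another. We show that if this happens often, then the approximate stabilizer of the discarded neighborhood is an intransitive subgroup of small index. This is where $\iota(H)$ enters. We also need that deleting a small set rarely confuses two neighborhoods. For this we prove a robust version of the halving argument for witness sets (see~\cite{KLRS}), which produces one neighborhood with a small witness. Transitivity then supplies a witness for every neighborhood.

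The last two steps, correcting adjacencies and balancing the parts, follow the scheme of~\cite{FSW,KW}. Regularity of the pattern shortens them, and we give full proofs.

\subsection{Organization}

Part~1 states a fractalizer criterion and verifies it under \eqref{eq:hyp}. Part~2 proves the criterion. Part~3 constructs the graphs in Theorem~\ref{thm:sharp}.

\part{Symmetric patterns: proof of Theorem~\ref{thm:main}}

\section{A criterion for regular patterns}

Throughout, $k$ is sufficiently large and
\[
V:=V(H),\qquad s:=s(H),\qquad \iota:=\iota(H),\qquad L:=\log k,\qquad K:=k^{30}.
\]
Implied constants are absolute. We put $\adj(u,v)=1$ if $u$ and $v$ are adjacent, and $\adj(u,v)=0$ otherwise. A \emph{module} is a vertex set no two of whose members are distinguished by a vertex outside it. A graph is \emph{prime} if it has no proper module with at least two vertices.

\begin{definition}\label{def:stiff}
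A family $\cS$ of copies of $H$ in a graph $X$ is \emph{separating} if, for all $S\in\cS$ and all distinct $u,v\in V(X)$, each of the sets
\[
S\cap N(u),\qquad S\setminus N(u),\qquad S\cap(N(u)\sd N(v))
\]
has at least $s/64$ elements. Its \emph{diameter} is the maximum of $|S\setminus S'|$ over $S,S'\in\cS$. It \emph{shatters} $T\subseteq V(X)$ if every subset of $T$ equals $S\cap T$ for some $S\in\cS$.

We call $H$ \emph{stiff} if, for every $r\ge1$, no separating family of diameter at most $r$ in a graph on at most $K$ vertices shatters a set of size greater than $r/L^{3/2}$.
\end{definition}

The Sauer--Shelah lemma~\cite{Sauer,Shelah} says that a family on at most $K$ points that shatters no set of size $t+1$ has at most $\sum_{i\le t}\binom Ki$ members. For stiff $H$, the families in the definition therefore satisfy
\begin{equation}\label{eq:sauer}
|\cS|\le(K+1)^{\lfloor r/L^{3/2}\rfloor}.
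\end{equation}

\begin{proposition}[Fractalizer criterion]\label{prop:criterion}
Every sufficiently large prime, regular and stiff graph with $s\ge L^8$ is a fractalizer.
\end{proposition}

\begin{proposition}[Stiffness]\label{prop:stiff}
Every sufficiently large graph satisfying \eqref{eq:hyp} is stiff.
\end{proposition}

Primeness does not have to be checked separately.

\begin{lemma}\label{lem:prime}
If $s\iota\ge k$, then $H$ is vertex-transitive and prime.
\end{lemma}

\begin{proof}
As $s<k$, we have $\iota>1$, so $H$ is vertex-transitive. Suppose that $H$ is not prime, and let $U$ be a smallest module with at least two vertices. It contains all vertices distinguishing two of its members, so $|U|\ge s+2\ge3$.

Let $U'\ne U$ be an image of $U$ under an automorphism, and suppose that $U'$ meets $U$. Then $U\cap U'$ is a module. So is $U\setminus U'$, because a vertex of $U\cap U'$ has the same neighbors in $U\setminus U'$ as any vertex of $U'\setminus U$. One of these two modules has at least two vertices, contrary to minimality. Hence the images of $U$ partition $V$. The stabilizer of $U$ is then intransitive and has index $k/|U|<k/s$, a contradiction.
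\end{proof}

Let $H$ be prime and let $G$ be a blow-up of $H$ with parts $V_x$. A copy meets each part in a module of that copy, so it either is a transversal of the parts or lies inside one part. The number of copies is thus
\begin{equation}\label{eq:blowup}
\prod_{x\in V}|V_x|+\sum_{x\in V}\#\{\text{copies in }G[V_x]\}.
\end{equation}
Iterating \eqref{eq:blowup} along $n=k^t$ shows that a prime fractalizer has inducibility $k!/(k^k-k)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming the two propositions]
By Lemma~\ref{lem:prime}, $H$ is prime and regular. Since $\iota\le k$, we have $s\ge L^8$. Proposition~\ref{prop:stiff} supplies the remaining hypothesis of Proposition~\ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:prime} and~\ref{cor:groups}]
Let $\Gamma_0\le\Aut(H)$ be transitive. If $\Delta\le\Aut(H)$ is intransitive, then so is $\Delta\cap\Gamma_0$, and $[\Gamma_0:\Delta\cap\Gamma_0]\le[\Aut(H):\Delta]$. Hence $\iota$ is at least the least index of an intransitive subgroup of $\Gamma_0$. Taking the regular action of the group gives Corollary~\ref{cor:groups}(i).

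In particular, if $\Cay(\Z_k,D)$ is not a fractalizer and $k$ is prime, then $|D\sd(D+t)|<L^8+2$ for some $t\ne0$. Thus $D$ is a union of at most $L^8$ progressions with difference $t$. Since $0\notin D$, the set $D$ is determined by $t$ and $D\sd(D+t)$. This leaves at most $k(k+1)^{L^8+2}\le\exp(2L^9)$ possibilities.

For Corollary~\ref{cor:groups}(ii), the bounds of Landazuri and Seitz~\cite{LS} imply that every nontrivial complex representation of a simple group $\Gamma_0$ of Lie type has dimension at least $\exp(c\sqrt{\log|\Gamma_0|})$, for an absolute constant $c>0$. The same bound holds for the index of a proper subgroup. As $|\Gamma_0|\ge k$, condition \eqref{eq:hyp} follows for large $k$.
\end{proof}

\section{Windows and recognition}

In this section and the next we assume \eqref{eq:hyp} and put $\Gamma:=\Aut(H)$. The letter $\gamma$ denotes an element of $\Gamma$, chosen uniformly whenever probabilities appear. We use the parameters
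\begin{equation}\label{eq:param}
m:=\Bigl\lfloor\frac{s}{100L}\Bigr\rfloor,\qquad
\rho:=\Bigl\lfloor\frac{m}{10^4L}\Bigr\rfloor,\qquad
\beta:=\frac{\iota}{10^5kL^2}.
\end{equation}
Thus $\rho=\Theta(s/L^2)$ and $\beta L^2\le10^{-5}$. For $A,B,U\subseteq V$, write $\dist_U(A,B):=|(A\sd B)\cap U|$. Transitivity and Markov's inequality give
\begin{equation}\label{eq:markov}
\Pr\bigl(|\gamma U\cap W|>t\bigr)\le\beta|U|/t\qquad\text{whenever }|W|\le\beta k\text{ and }t>0.
\end{equation}

\subsection{Small windows}

The first lemma finds a small set, or window, on which a given set can be told apart from its distant translates.

\begin{lemma}\label{lem:window}
Let $Q\subseteq V$ and let $h\ge1$ be an integer. There is $U\subseteq V$ with $|U|\le100L^2h$ such that the set
\[
\Sigma:=\{\gamma:\dist_U(\gamma Q,Q)\le h\}
\]
either has size at most $|\Gamma|/k^2$, or consists of elements with $|\gamma Q\sd Q|\le40Lh$.
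\end{lemma}

\begin{proof}
Put $t:=\lfloor5L\rfloor$ and $b:=4th$, so that $(2/3)^t\le k^{-2}$. We construct translates $Q_i$ of $Q$ and sets $U_i$ with $|U_i|\le ib$ such that
\[
\Sigma_i:=\{\gamma:\dist_{U_i}(\gamma Q,Q_i)\le(t-i+1)h\}
\]
has size at most $(2/3)^i|\Gamma|$. Start with $Q_0=Q$ and $U_0=\varnothing$.

Let $i<t$. We stop if every translate $Q'$ with $\dist_{U_i}(Q',Q_i)\le h$ satisfies $|Q'\sd Q_i|\le2b$. Otherwise fix a translate $Q'$ violating this condition. At each point of $Q'\sd Q_i$, one of $Q'$ and $Q_i$ disagrees with $\gamma Q$ for at least half of the elements $\gamma\in\Sigma_i$. We can therefore choose $Q_{i+1}\in\{Q_i,Q'\}$ and a set $U'$ of $b$ points at each of which $Q_{i+1}$ has this property. Set $U_{i+1}:=U_i\cup U'$.

The triangle inequality for $\dist_{U_i}$ gives $\Sigma_{i+1}\subseteq\Sigma_i$. If $\gamma\in\Sigma_{i+1}$, then $\gamma Q$ agrees with $Q_{i+1}$ on at least $b-th=3b/4$ points of $U'$. The average number of such agreements over $\Sigma_i$ is at most $b/2$. Hence $|\Sigma_{i+1}|\le\frac23|\Sigma_i|$.

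At the last index $i$, write $Q_i=\gamma_0Q$ and take $U:=\gamma_0^{-1}U_i$. Then $|U|\le tb\le100L^2h$. The first alternative holds if $i=t$, and the second holds if we stopped earlier, since $2b\le40Lh$.
\end{proof}

Call $x\in V$ \emph{$W$-clear} if there is a set $U_x\subseteq V\setminus W$ with $|U_x|\le100L^2m$ such that
\[
\dist_{U_x}(N(x),N(x'))>m/2\qquad\text{for every }x'\ne x.
\]

\begin{lemma}\label{lem:clear}
If $|W|\le\beta k$, then at most $\iota/500$ vertices are not $W$-clear.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:window} to a neighborhood $N(x)$ with $h=m$. The set $\Sigma$ contains the stabilizer of $x$, so the second alternative holds. Since $40Lm<s$, every element of $\Sigma$ fixes $x$. Thus $\dist_U(N(x),N(x'))>m$ for all $x'\ne x$.

It follows that $\gamma x$ is $W$-clear whenever $|\gamma U\cap W|\le m/2$. By \eqref{eq:markov} this fails with probability at most $200\beta L^2=\iota/(500k)$, and $\gamma x$ is uniform on $V$.
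\end{proof}

\subsection{Recognizing neighborhoods through a partial automorphism}

Let $\psi:H-W\to H-W'$ be an isomorphism, where $|W|=|W'|\le\beta k$. For $Q\subseteq V$ and $y\in V$, let $e(Q,y)$ be the number of $u\in V\setminus W$ for which exactly one of the statements $u\in Q$ and $\psi(u)\in N(y)$ holds. Note that
\begin{equation}\label{eq:old}
e(Q,\psi(x))=\dist_{V\setminus W}(Q,N(x))\qquad\text{for }x\notin W.
\end{equation}

\begin{definition}
A vertex $y$ \emph{recognizes} $Q$ if $e(Q,y)\le\rho$ and $e(Q,y')\ge m/8$ for all $y'\ne y$. It does so \emph{sharply} if $e(Q,y)=0$ and $e(Q,y')>m/2$ for all $y'\ne y$. A \emph{ghost} is a subset of $V$ that differs in at least $s/64$ points from $\varnothing$, from $V$, and from every neighborhood $N(x)$.
\end{definition}

At most one vertex recognizes a given set, because $\rho<m/8$. The next lemma is the main use of the hypothesis on subgroups.

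\begin{lemma}\label{lem:recognition}
For every $\psi$ as above, the following hold.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.5em]
\item If $x\in V$, then $\gamma N(x)$ is sharply recognized with probability at least $0.99$.
\item If $Q$ is a ghost, then $\gamma Q$ is recognized with probability at most $0.6$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:clear}, with probability at least $1-\beta-1/500$ the vertex $\psi(\gamma x)$ is defined and $W'$-clear. It then recognizes $\gamma N(x)$ sharply. This proves (i).

Suppose that (ii) fails. Apply Lemma~\ref{lem:window} to $Q$ with $h=4\rho$, obtaining $U$ and $\Sigma$. Call $\gamma$ \emph{good} if $|\gamma U\cap W|\le2\rho$ and $\gamma Q$ is recognized, and let $y(\gamma)$ be the vertex recognizing it. By \eqref{eq:markov}, more than $0.59|\Gamma|$ elements are good.

If two good elements satisfy $y(\gamma)=y(\gamma')$, then $\dist_{V\setminus W}(\gamma Q,\gamma'Q)\le2\rho$, and so $\dist_{\gamma U}(\gamma Q,\gamma'Q)\le4\rho$. Thus
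\begin{equation}\label{eq:fiber}
y(\gamma)=y(\gamma')\quad\Longrightarrow\quad\gamma^{-1}\gamma'\in\Sigma.
\end{equation}
In particular $|\Sigma|\ge0.59|\Gamma|/k$, so the second alternative of Lemma~\ref{lem:window} holds. With $R:=160L\rho$, this says that
\[
\Sigma\subseteq\Delta:=\{\delta\in\Gamma:|\delta Q\sd Q|\le R\}.
\]

We claim that $\Delta$ is an intransitive subgroup. Let $\delta$ be a product of two elements of $\Delta$, so that $|\delta Q\sd Q|\le2R$. More than half of the elements are good, so both $\gamma$ and $\gamma\delta$ are good for some $\gamma$. Now
\[
e(\gamma\delta Q,y(\gamma))\le\rho+2R<m/8,
\]
which forces $y(\gamma\delta)=y(\gamma)$. By \eqref{eq:fiber}, $\delta\in\Sigma\subseteq\Delta$. Hence $\Delta$ is a subgroup. If it were transitive, the average of $|\delta Q\sd Q|$ over $\Delta$ would be $2|Q|(k-|Q|)/k\ge s/64>R$. This proves the claim.

By the claim and \eqref{eq:fiber}, each vertex equals $y(\gamma)$ for at most $|\Gamma|/\iota$ good elements. Call a vertex \emph{exceptional} if it is not the image under $\psi$ of a $W$-clear vertex. There are at most $\beta k+\iota/500\le\iota/100$ exceptional vertices. Therefore
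\begin{equation}\label{eq:exceptional}
y(\gamma)\text{ is exceptional for at most }0.01|\Gamma|\text{ good elements }\gamma.
\end{equation}

We may thus choose a good $\gamma_0$ with $y(\gamma_0)=\psi(x)$, where $x$ is $W$-clear. By \eqref{eq:old}, $\dist_{U_x}(\gamma_0Q,N(x))\le\rho$. It follows that $\dist_{U_x}(\gamma_0Q,N(x'))\ge m/4$ for all $x'\ne x$. Since $Q$ is a ghost, $\gamma_0Q\sd N(x)$ has at least $m$ points. Add $m$ of them to $U_x$ and apply $\gamma_0^{-1}$. We obtain a set $U^*$ with $|U^*|\le101L^2m$ and
\[
\dist_{U^*}(Q,N(x'))\ge m/4\qquad\text{for every }x'\in V.
\]

By \eqref{eq:markov}, all but $0.01|\Gamma|$ elements satisfy $|\gamma U^*\cap W|\le m/8$. For these elements, \eqref{eq:old} gives $e(\gamma Q,y)\ge m/8>\rho$ for every $y$ in the image of $\psi$. If such an element is good, then $y(\gamma)$ is exceptional. By \eqref{eq:exceptional}, at most $0.02|\Gamma|$ elements are good, a contradiction.
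\end{proof}

\section{Composing nearby copies}

\begin{proof}[Proof of Proposition~\ref{prop:stiff}]
Let $\cS$ be a separating family of diameter at most $r$ in a graph $X$ on at most $K$ vertices, and suppose that it shatters $T$. For each $Z\subseteq T$, fix $S_Z\in\cS$ with $S_Z\cap T=Z$ and an isomorphism $f_Z:H\to X[S_Z]$. Put
\[
j:=1+\lfloor\beta k/r\rfloor,\qquad h:=\lceil100kL/\rho\rceil.
\]
Choose, independently and uniformly, subsets $Z_1,\dots,Z_j$ of $T$, elements $\gamma_1,\dots,\gamma_j$ of $\Gamma$, and a sequence $P$ of $h$ points of $V$. Write $\xi_i:=(Z_i,\gamma_i)$.

\medskip\noindent\emph{The code.}
We follow a point $p\in V$ through at most $j$ steps, starting from $p_0:=p$. At step $i$, put
\[
w_i:=f_{Z_i}(\gamma_i^{-1}p_{i-1})\in V(X).
\]
If $i<j$ and $w_i\in S_\varnothing$, put $p_i:=f_\varnothing^{-1}(w_i)$ and continue. Otherwise stop, and call $(i,w_i)$ the \emph{record} of $p$. Let $Y$ be the list of the records of the points of $P$. As $j\le k$, its entropy satisfies
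\begin{equation}\label{eq:entropy}
\mathbb H(Y)\le h\log(jK)=O(kL^2/\rho).
\end{equation}

Fix $i$. Every step is injective and preserves adjacency and nonadjacency, and each step before the last stops at most $r$ points. Thus $p\mapsto p_{i-1}$ is an isomorphism between induced subgraphs of $H$, defined on all but at most $(i-1)r\le\beta k$ vertices. It depends only on $\xi_1,\dots,\xi_{i-1}$. Let $\psi$ be its inverse.

The record of $p$ shows whether $p$ reaches step $i$. If it does, then $w_i$ can be computed from the record and $\xi_{>i}:=(\xi_{i+1},\dots,\xi_j)$, by repeated use of the identity
\[
w_{l-1}=f_\varnothing\bigl(\gamma_lf_{Z_l}^{-1}(w_l)\bigr).
\]

\medskip\noindent\emph{The test.}
Fix $v\in T$. For $y\in V$, let $\hat e(y)$ be the number of entries $p$ of $P$ that reach step $i$ and satisfy $\adj_X(w_i,v)\ne\adj_H(p,y)$. We say that the test for $(i,v)$ \emph{passes} if there is $y$ with
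\[
\hat e(y)=0\qquad\text{and}\qquad\hat e(y')\ge\frac{mh}{4k}\quad\text{for all }y'\ne y.
\]
The outcome of the test is a function of $Y$, $P$ and $\xi_{>i}$.

Let $Q:=f_{Z_i}^{-1}(N(v)\cap S_{Z_i})$. Then $w_i$ is adjacent to $v$ exactly when $\psi^{-1}(p)\in\gamma_iQ$. Given all the $\xi_l$, the variable $\hat e(y)$ is therefore binomial with parameters $h$ and $e(\gamma_iQ,y)/k$. We have $mh/k\ge\rho h/k\ge100L$. By Chernoff's inequality and a union bound, the following implications hold for all $y$ with probability at least $1-k^{-2}$:
\begin{align*}
e(\gamma_iQ,y)>\rho&\quad\Longrightarrow\quad\hat e(y)>0,\\
e(\gamma_iQ,y)>m/2&\quad\Longrightarrow\quad\hat e(y)\ge mh/(4k),\\
e(\gamma_iQ,y)<m/8&\quad\Longrightarrow\quad\hat e(y)<mh/(4k).
\end{align*}
When they hold, the test passes if $\gamma_iQ$ is sharply recognized, and it fails if $\gamma_iQ$ is not recognized.

If $v\in Z_i$, then $v\in S_{Z_i}$ and $Q$ is a neighborhood in $H$. If $v\notin Z_i$, then $v\notin S_{Z_i}$, and $Q$ is a ghost because $\cS$ is separating. Since $\gamma_i$ is independent of $\psi$ and $Z_i$, Lemma~\ref{lem:recognition} gives
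\[
\Pr(\text{pass}\mid v\in Z_i)\ge0.98,\qquad\Pr(\text{pass}\mid v\notin Z_i)\le0.61.
\]
The mutual information between the test and the uniform bit $\mathbf 1_{v\in Z_i}$ is thus at least an absolute constant $c>0$.

\medskip\noindent\emph{The count.}
The bits of $Z_i$ are independent of each other and of $(P,\xi_{>i})$. By the chain rule and the data processing inequality,
\begin{align*}
\mathbb H(Y)&\ge\sum_{i=1}^jI(Y;\xi_i\mid P,\xi_{>i})\ge\sum_{i=1}^jI\bigl((Y,P,\xi_{>i});Z_i\bigr)\\
&\ge\sum_{i=1}^j\sum_{v\in T}I\bigl((Y,P,\xi_{>i});\mathbf 1_{v\in Z_i}\bigr)\ge cj|T|.
\end{align*}
Since $j\ge\beta k/r$, we conclude from \eqref{eq:entropy}, \eqref{eq:param} and \eqref{eq:hyp} that
\[
|T|=O\Bigl(\frac{rL^2}{\beta\rho}\Bigr)=O\Bigl(\frac{rkL^6}{s\iota}\Bigr)=O\Bigl(\frac r{L^2}\Bigr).
\]
This is at most $r/L^{3/2}$ for large $k$.
\end{proof}

\part{Extremal hosts: proof of Proposition~\ref{prop:criterion}}

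\section{Weighted hosts and symmetrization}

In this part $H$ is prime, $d$-regular and stiff, and $s\ge L^8$. The bound $s\le|N(x)\sd N(y)|$ shows that $d$ and $k-d$ are both at least $s/2$. Write $F(n):=\ind(H,n)$. For an integer $a\ge1$, put
\[
z:=1+\frac1a,\qquad M:=\max_nF(n)z^{-n},\qquad M_0:=a^kz^{-ak}.
\]
The maximum exists because $F(n)\le n^k$. We have $M\ge M_0$ because $F(ak)\ge a^k$. Note also that $2\le z^a\le e$.

Let $G$ be a graph on $n$ vertices with at least one copy of $H$, and put $\Lambda:=Mz^n$. Let $\cC$ be the family of copies, and for $Y\subseteq V(G)$ let
\[
\cC_Y:=\{S\setminus Y:Y\subseteq S\in\cC\}.
\]
A \emph{weighting} is a map $\omega:V(G)\to\Z_{\ge0}$ with sum $n$. The \emph{weight} of a set $A$ is $\omega^A:=\prod_{w\in A}\omega(w)$, and the weight $\omega[\mathcal A]$ of a family is the sum of the weights of its members. The \emph{mass} of a set $U$ is $\mu(U):=\frac1a\sum_{w\in U}\omega(w)$.

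\subsection{Tail bounds}

\begin{lemma}\label{lem:tails}
Let $\omega$ be a weighting, let $U,Y\subseteq V(G)$ with $|Y|\le4$, and let $t\ge0$.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.5em]
\item The sets $A\in\cC_Y$ with $|A\cap U|\ge t$ have total weight at most $2^{-t}e^{4+\mu(U)}\Lambda/a^{|Y|}$. In particular, $\omega[\cC_Y]\le e^4\Lambda/a^{|Y|}$.
\item The copies $S$ with $|S\cap U|\le t$ have total weight at most $2^te^{-\mu(U)/4}\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega':V(G)\to\Z_{\ge0}$ have sum $n'$. Replacing each vertex $w$ by $\omega'(w)$ twins shows that
\begin{equation}\label{eq:reweight}
\omega'[\cC]\le F(n')\le\Lambda z^{n'-n}.
\end{equation}
For (i), let $\omega'$ equal $a$ on $Y$, $2\omega$ on $U\setminus Y$, and $\omega$ elsewhere. Then $z^{n'-n}\le e^{|Y|+\mu(U)}$, and each set $A$ in question contributes at least $a^{|Y|}2^t\omega^A$ to $\omega'[\cC]$.

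For (ii), let the values $\omega'(w)$, $w\in U$, be independent binomial variables with parameters $\omega(w)$ and $1/2$, and let $\omega'=\omega$ elsewhere. The expected new weight of a copy $S$ is $2^{-|S\cap U|}\omega^S$, while
\[
\E z^{n'-n}=\Bigl(1-\frac1{2(a+1)}\Bigr)^{a\mu(U)}\le e^{-\mu(U)/4}.
\]
Take expectations in \eqref{eq:reweight}.
\end{proof}

\subsection{Reduction to one dominant copy}

A weighting is \emph{reduced} if its support has at most $K$ vertices and $\mu(N(u)\sd N(v))\ge s/8$ for all distinct $u,v$ in the support.

\begin{lemma}\label{lem:symm}
There is a random reduced weighting $\omega$ such that $\E\,\omega^A\le1$ for every set $A$, and
\[
\sum_{A\in\cC_Y}\bigl(1-\E\,\omega^A\bigr)=O(k^{-28})\frac{\Lambda}{a^{|Y|}}\qquad\text{whenever }|Y|\le1.
\]
\end{lemma}

\begin{proof}
Start with the constant weighting $1$. If $n>K$, partition $V(G)$ uniformly at random into $K$ groups whose sizes differ by at most one, and move the weight of each group to a uniformly chosen member. Then $\E\,\omega^A$ is the probability that no group contains two vertices of $A$. Two given vertices share a group with probability at most $1/K$, so $\E\,\omega^A\ge1-k^{-28}$ when $|A|\le k$. By Lemma~\ref{lem:tails}(i), the expected weight lost by $\cC_Y$ is $O(k^{-28})\Lambda/a^{|Y|}$.

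Now suppose that distinct vertices $u,v$ in the current support satisfy $\mu(N(u)\sd N(v))<s/8$. Give their combined weight to one of them, chosen with probability proportional to its weight. This preserves the expected weight of every set not containing both $u$ and $v$, and gives weight zero to the others. A set in $\cC_Y$ containing both has at least $s-1$ vertices in $N(u)\sd N(v)$. By Lemma~\ref{lem:tails}(i), these sets had total weight $O(e^{-s/2})\Lambda/a^{|Y|}$. After at most $K$ such operations the weighting is reduced, and $Ke^{-s/2}\le k^{-28}$.
\end{proof}

For every weighting and every copy $S$ we have the identity
\begin{equation}\label{eq:factor}
\omega^S=M_0z^n\prod_{w\in S}\frac{\omega(w)}a\,z^{a-\omega(w)}\prod_{w\notin S}z^{-\omega(w)}.
\end{equation}
Every factor in the two products is at most $1$, since over the nonnegative integers $iz^{-i}$ is largest at $i=a$ and $i=a+1$.

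\begin{lemma}\label{lem:dominant}
Every reduced weighting satisfies $\omega[\cC]\le\max_{S\in\cC}\omega^S+k^{-100}\Lambda$.
\end{lemma}

\begin{proof}
Consider the sets $U$ of the forms $N(u)$, $V(G)\setminus N(u)$ and $N(u)\sd N(v)$, where $u,v$ are distinct vertices of the support. Call a copy $S$ of positive weight \emph{typical} if, for every such $U$,
\[
|S\cap U|\ge s/64\ \text{ when }\mu(U)\ge s/8,\qquad
|S\cap U|<s/2\ \text{ when }\mu(U)<s/8.
\]
By Lemma~\ref{lem:tails}, the remaining copies have total weight $O(K^2e^{-s/50})\Lambda$.

Let $X$ be the subgraph induced by the union of the typical copies. A vertex $u$ of $X$ lies in a typical copy, which meets both $N(u)$ and its complement in at least $s/2$ vertices. Both sets therefore have mass at least $s/8$. As $\omega$ is reduced, it follows that the typical copies form a separating family in $X$.

Let $B:=\{w:\omega(w)\ge a/2\}$. In \eqref{eq:factor}, a vertex of $S\setminus B$ contributes at most $\sqrt e/2$, and a vertex of $B\setminus S$ contributes at most $2^{-1/2}$. Hence
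\[
\omega^S\le(5/6)^{|S\sd B|}\Lambda.
\]
The typical copies with $|S\sd B|\le r$ form a family of diameter at most $r$. By \eqref{eq:sauer}, there are at most $\exp(31r/\sqrt L)$ of them, and at most one if $r<L^{3/2}$. Apart from a single copy, the typical copies thus have total weight at most
\[
\Lambda\sum_{r\ge L^{3/2}}e^{31r/\sqrt L}(5/6)^r=O\bigl(e^{-L^{3/2}/10}\bigr)\Lambda.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:M}
For every $a\ge1$ we have $M\le(1+O(k^{-28}))M_0$.
\end{corollary}

\begin{proof}
Choose $n$ attaining $M$ and let $G$ be extremal, so that $|\cC|=\Lambda$. Lemmas~\ref{lem:symm} and~\ref{lem:dominant} and the identity \eqref{eq:factor} give
\[
(1-O(k^{-28}))\Lambda\le\E\,\omega[\cC]\le M_0z^n+k^{-100}\Lambda.\qedhere
\]
\end{proof}

\section{Stability of the top level}

From now on $G$ is an extremal graph on $n\ge k$ vertices and $a:=\lfloor n/k\rfloor$, so that $n\le2ak$. Let $n_1,\dots,n_k\in\{a,a+1\}$ have sum $n$, and let $\Pi:=\prod_in_i=M_0z^n$. A balanced blow-up and Corollary~\ref{cor:M} show that
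\begin{equation}\label{eq:sandwich}
\Pi\le|\cC|\le\Lambda\le(1+O(k^{-28}))\Pi.
\end{equation}
An elementary symmetric polynomial in nonnegative integers does not decrease when a variable is increased, or when two variables are moved closer together with their sum fixed. Consequently, nonnegative integers $c_1,\dots,c_k$ with sum at most $n$ satisfy
\begin{equation}\label{eq:symmetric}
\sum_i\prod_{l\ne i}c_l\le\Pi\sum_i\frac1{n_i}\le\frac{k\Pi}a.
\end{equation}

For a copy $S$ and $x\in S$, let $V_x(S)$ be the set of vertices $w$ for which $(S\setminus\{x\})\cup\{w\}$ is a copy. Since $H$ is regular, these are the vertices outside $S\setminus\{x\}$ that have the same neighbors in $S\setminus\{x\}$ as $x$. The $k$ sets $V_x(S)$ are pairwise disjoint because $s\ge1$. Let $W(S)$ be the set of vertices lying in none of them.

\begin{lemma}\label{lem:waste}
For a uniformly random copy $S$, we have $\E|W(S)|=O(k^{-27})a$. With probability $1-O(k^{-27})$, all the sets $V_x(S)$ have size less than $3a$.
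\end{lemma}

\begin{proof}
Take $\omega$ from Lemma~\ref{lem:symm}. Let $S^*$ be a copy of largest weight, and put $\zeta:=\mu(V(G)\setminus S^*)$. Lemmas~\ref{lem:symm} and~\ref{lem:dominant} give $\E\,\omega^{S^*}\ge(1-O(k^{-28}))\Pi$, whereas \eqref{eq:factor} gives $\omega^{S^*}\le2^{-\zeta}\Pi$. Thus
\begin{equation}\label{eq:zeta}
\E\min\{1,\zeta\}=O(k^{-28}).
\end{equation}

For a $(k-1)$-set $A$, let $c(A)$ be the number of vertices completing it to a copy, and put $\theta(A):=\min\{1,2c(A)/a\}$. Every nonnegative function $g$ satisfies
\begin{equation}\label{eq:links}
\sum_A\theta(A)g(A)\le\frac2a\sum_{y\in V(G)}\sum_{A\in\cC_{\{y\}}}g(A)\le4k\max_y\sum_{A\in\cC_{\{y\}}}g(A).
\end{equation}
The sets in $\cC_{\{y\}}$ that are not contained in $S^*$ have total weight at most $e^4\min\{1,\zeta\}\Lambda/a$. This follows from Lemma~\ref{lem:tails}(i), applied to $\{y\}$ and to the pairs $\{y,w\}$ with $w\notin S^*$.

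Apply \eqref{eq:links} first to $g(A)=1-\E\,\omega^A$ and then to $g(A)=\E[\omega^A\mathbf 1_{A\not\subseteq S^*}]$. By Lemma~\ref{lem:symm}, \eqref{eq:zeta} and \eqref{eq:symmetric},
\[
\sum_A\theta(A)\le\E\sum_{\substack{A\subseteq S^*\\|A|=k-1}}\omega^A+O(k^{-27})\frac\Pi a\le\Pi\sum_i\frac1{n_i}+O(k^{-27})\frac\Pi a.
\]
Each $A$ equals $S\setminus\{x\}$ for exactly $c(A)$ pairs $(S,x)$, and then $c(A)=|V_x(S)|$. Since $|\cC|\ge\Pi$, a uniformly random copy therefore satisfies
\begin{equation}\label{eq:convex}
\E\sum_{x\in S}\min\Bigl\{\frac a{|V_x(S)|},2\Bigr\}\le\sum_i\frac a{n_i}+O(k^{-27}).
\end{equation}

Let $\lambda(c):=(2a+1-c)/(a+1)$. For positive integers $c$ we have $\lambda(c)<2$ and
\[
\frac ac-\lambda(c)=\frac{(c-a)(c-a-1)}{c(a+1)}\ge0.
\]
The difference vanishes for $c\in\{a,a+1\}$ and is at least $1/3$ for $c\ge3a$. Since $\lambda$ is affine,
\[
\sum_{x\in S}\lambda(|V_x(S)|)=\sum_i\frac a{n_i}+\frac{|W(S)|}{a+1}.
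\]
Comparing this with \eqref{eq:convex} proves both assertions.
\end{proof}

Given disjoint sets $V_x\subseteq V(G)$ indexed by $x\in V$, call a pair $\{u,v\}$ \emph{wrong} if $u\in V_x$ and $v\in V_y$ with $x\ne y$, and $\adj_G(u,v)\ne\adj_H(x,y)$. The sets form an \emph{$\eps$-frame} if each has size at most $4a$, they cover all but at most $\eps a$ vertices, and there are at most $\eps a^2$ wrong pairs.

\begin{lemma}\label{lem:frame}
The graph $G$ has a $k^{-25}$-frame whose classes have size at most $3a$.
\end{lemma}

\begin{proof}
Identify a copy $S$ with $V$ by an isomorphism and consider the classes $V_x(S)$. Let $u\in V_x(S)$ and $v\in V_y(S)$ form a wrong pair. Then $u,v\notin S$, and $S':=(S\setminus\{x\})\cup\{u\}$ is a copy.

We claim that $v\in W(S')$. If $v\in V_{y'}(S')$, then $y$ and $y'$ have the same neighbors in $S'\setminus\{u,y,y'\}$. As $s\ge2$, this forces $y'=y$. But then $\adj(v,u)=\adj(y,u)=\adj(y,x)$, and the pair is not wrong.

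Every copy differs in exactly one vertex from at most $n$ copies. Summing the claim over $S$, we find that the average number of wrong pairs is at most $n\,\E|W(S)|=O(k^{-26})a^2$. Lemma~\ref{lem:waste} and Markov's inequality now provide a suitable $S$.
\end{proof}

\section{Exactness and balance}

\subsection{Assigning every vertex}

Given a frame, call a vertex set \emph{tidy} if it is covered by the classes, meets each class at most once, and contains no wrong pair.

\begin{lemma}\label{lem:tidy}
For an $\eps$-frame and $|Y|\le2$, at most $O(\eps+k^{-100})\Pi/a^{|Y|}$ members of $\cC_Y$ are not tidy.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:tails}(i) with the constant weighting, together with \eqref{eq:sandwich}. Adding an uncovered vertex or a wrong pair to $Y$ shows that $O(\eps)\Pi/a^{|Y|}$ members contain one of these. Suppose that $A\in\cC_Y$ contains neither, but has two vertices in $V_x$. Every vertex of $A$ distinguishing them lies in $V_x$, so $|A\cap V_x|\ge s-2$. Since $\mu(V_x)\le4$, there are $O(k2^{-s})\Pi/a^{|Y|}$ such members.
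\end{proof}

\begin{lemma}\label{lem:cover}
The graph $G$ has a $k^{-23}$-frame that covers $V(G)$ and in which every vertex belongs to at most $10La$ wrong pairs.
\end{lemma}

\begin{proof}
Start with the frame of Lemma~\ref{lem:frame}, and let $u$ be any vertex. Some vertex $v$ lies in at least $k|\cC|/n$ copies. If $u\ne v$, replacing $u$ by a twin of $v$ cannot increase the number of copies, so
\[
|\cC_{\{u\}}|\ge|\cC_{\{v\}}|-|\cC_{\{u,v\}}|\ge|\cC_{\{v\}}|-|\cC_{\{u\}}|.
\]
In either case $|\cC_{\{u\}}|\ge\Pi/(4a)$. By Lemma~\ref{lem:tidy}, at least $\Pi/(5a)$ members of $\cC_{\{u\}}$ are tidy. Each of them misses exactly one class, so there is $x\in V$ such that at least $\Pi/(5ak)$ of them miss $V_x$.

Such a set induces $H-x$, with the labels given by the classes. By regularity, $u$ is adjacent to exactly those of its vertices whose labels are neighbors of $x$. For $y\ne x$, let $\alpha_y$ be the number of $w\in V_y$ with $\adj_G(u,w)=\adj_H(x,y)$. Then $\prod_{y\ne x}\alpha_y\ge\Pi/(5ak)$, and \eqref{eq:symmetric} gives
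\[
\prod_{y\ne x}\frac{\alpha_y}{|V_y|}\ge\frac1{5k^2}.
\]
Hence $\sum_{y\ne x}(|V_y|-\alpha_y)\le3a\log(5k^2)\le9La$. Write $x(u)$ for this label $x$.

At most $3k^{-25}a$ vertices are uncovered or belong to more than $a$ wrong pairs. Move each such vertex $u$ to the class labeled $x(u)$. Afterwards every class has size at most $4a$, and every vertex belongs to at most $10La$ wrong pairs. The total number of wrong pairs is at most $k^{-25}a^2+3k^{-25}an\le k^{-23}a^2$.
\end{proof}

\subsection{Removing the wrong pairs}

Fix the frame of Lemma~\ref{lem:cover}. Tidy copies are transversals, so Lemma~\ref{lem:tidy} with $Y=\varnothing$ gives
\begin{equation}\label{eq:product}
\prod_{x\in V}|V_x|\ge\Pi/2.
\end{equation}

\begin{lemma}\label{lem:exact}
There are no wrong pairs. Thus $G$ is a blow-up of $H$ with parts $V_x$.
\end{lemma}

\begin{proof}
Let $u\in V_x$ and $v\in V_y$ form a wrong pair, and let $A\in\cC_{\{u,v\}}$ be tidy. Since $A\cup\{u,v\}$ is a copy, $G[A]$ has $kd/2-2d+\adj_G(u,v)$ edges. If $A$ avoided $V_x\cup V_y$, it would induce $H-x-y$, which has $kd/2-2d+\adj_H(x,y)$ edges. These numbers differ, so $A$ contains a vertex $w$ of one of the two classes, say $V_x$.

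By tidiness, every vertex of $A$ distinguishing $w$ and $u$ forms a wrong pair with $u$. Thus $A$ has at least $s-1$ vertices in a set that depends only on $u$ and has size at most $10La$. Lemma~\ref{lem:tails}(i) bounds the number of such $A$ by $O(2^{-s}k^{10})\Pi/a^2$. Together with Lemma~\ref{lem:tidy}, this shows that each wrong pair lies in $O(k^{-23})\Pi/a^2$ copies.

Suppose that there are $t>0$ wrong pairs, and reverse all their adjacencies. Copies containing none of these pairs are unaffected. Before the change, $O(k^{-23})t\Pi/a^2$ copies contained one of them. After the change, every transversal is a copy. By \eqref{eq:product}, each of the $t$ pairs lies in at least $\Pi/(32a^2)$ transversals, and a transversal contains fewer than $k^2$ pairs. So at least $t\Pi/(32a^2k^2)$ copies now contain one of the pairs. The number of copies has increased, contrary to the extremality of $G$.
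\end{proof}

\subsection{Balancing the parts}

By \eqref{eq:blowup}, every graph $G[V_x]$ is extremal for its own order.

\begin{lemma}\label{lem:balanced}
The sizes of the parts differ by at most one.
\end{lemma}

\begin{proof}
Suppose that two parts have sizes $b$ and $b'$ with $b\ge b'+2$. Change these sizes to $b-1$ and $b'+1$, and place extremal graphs inside the two new parts. By \eqref{eq:product}, the product in \eqref{eq:blowup} increases by at least
\[
(b-b'-1)\frac{\Pi}{32a^2}\ge\frac{b-b'}{64}\,a^{k-2}.
\]

Deleting a vertex that lies in the fewest copies gives $F(b)-F(b-1)\le kF(b)/b$. Duplicating a vertex that lies in the most copies gives $F(b'+1)-F(b')\ge kF(b')/b'$. Put $\varrho(i):=F(i)/\binom ik$ for $i\ge k$, and $\varrho(i):=1$ for $i<k$. By averaging, $\varrho$ is nonincreasing. The sum in \eqref{eq:blowup} therefore decreases by at most
\[
\varrho(b)\binom{b-1}{k-1}-\varrho(b')\binom{b'-1}{k-1}\le(b-b')\binom b{k-2}\le(b-b')\frac{(4a)^{k-2}}{(k-2)!}.
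\]
For large $k$ the gain exceeds the loss, a contradiction.
\end{proof}

Every extremal graph on $n\ge k$ vertices is thus a balanced blow-up of $H$ whose parts induce smaller extremal graphs. Induction on $n$ proves Proposition~\ref{prop:criterion}, and with it Theorem~\ref{thm:main}.

\part{Exceptional patterns: proof of Theorem~\ref{thm:sharp}}

\section{Two constructions}

If a graph on $k+b$ vertices contains $t$ copies of $H$, then its balanced blow-ups show that
\begin{equation}\label{eq:extension}
\ind(H)\ge\frac{t\,k!}{(k+b)^k}\ge te^{-b}\,\frac{k!}{k^k}.
\end{equation}
In both constructions we will have $te^{-b}\ge\sqrt k$ and $s\iota\ge k$. By Lemma~\ref{lem:prime} the graphs are prime, so they cannot be fractalizers.

\subsection{Periodic connection sets}

Let $k$ be a large prime and let $b$ be the largest odd integer not exceeding $L/2$. Put
\[
\Omega:=\{2k,4k,\dots,(b-1)k\}\subseteq\Z_b.
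\]
Then $0\notin\Omega$ and $k-\Omega=\Omega$. For $n\in\{k,k+b\}$, the set
\[
D_n:=\{i:0\le i<n,\ i\bmod b\in\Omega\}
\]
is therefore a symmetric connection set in $\Z_n$. Let $H:=\Cay(\Z_k,D_k)$, so that $\iota=k$. Any $k$ cyclically consecutive vertices of $\Cay(\Z_{k+b},D_{k+b})$ induce $H$. Thus \eqref{eq:extension} applies with $t=k+b$, and $te^{-b}\ge\sqrt k$.

To bound the separation, let $1\le u\le k/2$. We count the integers $i\in[0,k)$ for which exactly one of $i$ and $(i+u)\bmod k$ lies in $D_k$.

Suppose first that $b\nmid u$. Then $\Omega-u\ne\Omega$, because $|\Omega|=(b-1)/2$ is coprime to $b$. Any $b$ consecutive integers in $[0,k-u)$ therefore contribute at least one, for a total of at least $\lfloor k/(2b)\rfloor\ge b$. If $b\mid u$, then the integers in $[k-b,k)$ contribute $|\Omega\sd(\Omega+k)|=b-1$. Hence $s\ge b-3\ge L/2-5$, which proves part~(i).

The same construction with $b=3$ and $k\equiv2\pmod3$ gives the Andr\'asfai graphs. For $k=5$ it is the embedding of $C_5$ in the M\"obius ladder that appears in~\cite{LMP}.

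\subsection{Covers of complete graphs with a fiber removed}

The second construction is a dense variant of Mathon's antipodal covers of complete graphs; see~\cite[Section~12.5]{BCN}. Let $p\equiv3\pmod4$ be a large prime and put $q:=8^{p-1}$. Since $p$ divides $q-1$, there is a surjective homomorphism $\chi:\F_q^\times\to\Z_p$. Let $\Omega$ be the set of nonzero squares in $\Z_p$. It is a difference set, with $|\Omega\sd(\Omega+c)|=(p+1)/2$ for every $c\ne0$.

The vertices of $\widetilde H$ are the nonzero vectors of $\F_q^2$ modulo multiplication by $\ker\chi$. Join $u$ and $v$ if $\det(u,v)\ne0$ and $\chi(\det(u,v))\in\Omega$. This relation is symmetric because $q$ is even. The lines through the origin split the vertices into $q+1$ \emph{fibers} of size $p$, and $\mathrm{SL}_2(q)$ acts on $\widetilde H$, transitively on the fibers.

Let $H$ be obtained by deleting the fiber of $(1,0)$, so that $k=pq$. Then \eqref{eq:extension} applies with $b=p$ and $t=q+1$. For large $p$ we have $te^{-b}\ge(8/e)^p/8\ge\sqrt k$.

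Two vertices in the same fiber are distinguished by $(p+1)/2$ vertices of every other fiber. If $u$ and $v$ lie in different fibers, then $w\mapsto(\det(u,w),\det(v,w))$ is a bijection of $\F_q^2$. Hence a proportion $(p^2-1)/(2p^2)$ of the vertices outside these two fibers distinguish $u$ and $v$. Deleting one fiber leaves $s\ge k/3$.

It remains to bound $\iota$. The maps
\[
(x,y)\mapsto(cx+c'y,\ c^{-1}y),\qquad c\in\F_q^\times,\ c'\in\F_q,
\]
form a group acting transitively on $H$. Let $\Delta$ be a subgroup of index less than $p$. The values of $c$ occurring in $\Delta$ form a subgroup $C$ of index less than $p$ in $\F_q^\times$, so $\chi(C)=\Z_p$.

The elements of $\Delta$ with $c=1$ give a nonzero additive subgroup of $\F_q$ that is invariant under multiplication by the squares of elements of $C$. There are more than $\sqrt q$ such squares, so they generate $\F_q$ as a ring. This additive subgroup is therefore all of $\F_q$. A vertex of $H$ is determined by $x/y$ and $\chi(y)$, so $\Delta$ is transitive. As in the proof of Corollary~\ref{cor:groups}, it follows that $\iota\ge p\ge L/3$. This proves part~(ii).

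\end{document}
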